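\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fast diffusion driven by a L\'evy operator]{Fast diffusion driven by a L\'evy operator: when does the initial trace determine the solution?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a Widder theory for $\partial_tu+\LL u^m=0$ in $\RR^N$, where $0<m<1$ and $\LL$ is an arbitrary symmetric L\'evy operator. We characterize the initial traces of nonnegative very weak solutions and prove existence and uniqueness in a weighted class. Uniqueness without growth conditions is shown to be equivalent to a Liouville property. It holds if the tail of the jump kernel is positive and varies by a bounded factor over unit distances, as for the fractional Laplacian. It fails whenever there are jumps and they have all exponential moments.
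\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goal}
We want to know when the nonnegative very weak solutions of
\begin{equation}\label{E}\tag{E}
\partial_tu+\LL u^m=0\quad\text{in }\RR^N\times(0,T),\qquad 0<m<1,\quad N\ge1,
\end{equation}
are classified by their initial traces. Here $\LL\ne0$ is a symmetric L\'evy operator,
\begin{equation}\label{eq:L}
\LL f(x)=-\sum_{i,j}a_{ij}\partial_{ij}f(x)+\frac12\int\big(2f(x)-f(x+z)-f(x-z)\big)\,d\nu(z),
\end{equation}
where $a=(a_{ij})$ is a positive semidefinite matrix and $\nu\ge0$ is an even measure on $\RR^N\setminus\{0\}$ with $\int\min\{1,|z|^2\}\,d\nu<\infty$. The operator may be degenerate or bounded, and $\nu$ may be singular.

We determine which measures are initial traces, and we find a weighted class in which the trace determines the solution. Both results hold for every $\LL$. We then ask whether the weight can be dropped. The answer depends on the tail of $\nu$.

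\subsection{Precedents}
The model for this kind of result is Widder's theorem on the heat equation \cite{W}. Linear nonlocal versions are given in \cite{BPSV,BSV} for the fractional Laplacian, and in \cite{GQSV} for a class of L\'evy operators.

For $\LL=-\Delta$, Herrero and Pierre \cite{HP} proved that no growth condition is needed for existence or for uniqueness of strong solutions. Dahlberg and Kenig \cite{DK} classified continuous nonnegative solutions by their traces when $m>(N-2)_+/N$. For smaller $m$, measure data are subject to a capacity condition \cite{P87}. On manifolds, Grillo, Ishige and Muratori \cite{GIM} related uniqueness of bounded solutions to a semilinear Liouville property. Grillo, Muratori and Punzo \cite{GMP} proved uniqueness of nonnegative $L^2_\loc$ solutions by producing an elliptic subsolution from the difference with a minimal solution. We follow the same general plan.

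For $\LL=(-\Delta)^{\sigma/2}$, Bonforte and V\'azquez \cite{BV} constructed solutions that are integrable against $(1+|x|)^{-b}$ for some $b<N+\sigma/m$. Let $\mathfrak M_\sigma$ be the class of nonnegative measures with this integrability. Our starting point is the theorem of Ruiz-Cases \cite[Theorem 6.7]{RC}: if $N>\sigma$ and $m>m_c=(N-\sigma)/N$, each $\mu\in\mathfrak M_\sigma$ is the trace of exactly one such solution. Boudaoud, de Pablo and Quir\'os \cite{BPQ} recently obtained uniqueness in that class for $m\le m_c$, for data that are functions and are attained in $L^1_\loc$. The extension to other operators, including those of \cite{GQSV}, is proposed in \cite[Section 7]{RC}, as are the case $N\le\sigma$ and the removal of the weight. For general operators \eqref{eq:L}, del Teso, Endal and Jakobsen \cite{dTEJ,dTEJ2} proved uniqueness of bounded solutions that differ from their datum by an integrable function.

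\subsection{Main results}
Put $p=1/m$. For every $\LL$, each nonnegative very weak solution has a Radon measure as initial trace, and among the solutions with a given trace there is a smallest one (Theorems \ref{th:trace} and \ref{th:minimal}). A measure $\mu\ge0$ is a trace if and only if $\mu\le g^p+\LL g$ for some $g\ge0$ (Theorem \ref{th:existence}).

Our weight is the kernel $K_\lambda$ of $\lambda(\lambda+\LL)^{-1}$, and it is imposed on $u^m$ rather than on $u$. Theorem \ref{th:weighted} says that, for every $\LL$, weighted solutions are determined by their traces. They exist for each $\mu$ that is locally a trace and satisfies
\begin{equation}\label{G}\tag{G}
\int\mu(B_r(x))^m\,dK_\lambda(x)<\infty\quad\text{for some $\lambda>0$ and all $r>0$}.
\end{equation}
This extends the main theorem of \cite{RC} to all symmetric L\'evy operators, all dimensions and all $m\in(0,1)$; see Corollary \ref{co:fractional}.

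It is natural to expect that, as for $-\Delta$, nonnegativity makes the weight superfluous. This is false in general. By Theorem \ref{th:criterion}, it is true exactly when
\begin{equation}\label{E0}\tag{E$_0$}
Y^p+\LL Y=0\quad\text{in }\RR^N
\end{equation}
has no nontrivial nonnegative solution. We verify this property (Theorem \ref{th:heavy}) if, for some $R,\Lambda\ge1$, the measure $\nu$ has a density $J$ in $\{|z|>R\}$ with
\begin{equation}\label{H}\tag{H}
0<J(z)\le\Lambda J(z')\quad\text{for }|z|,|z'|>R,\ |z-z'|\le1.
\end{equation}
Conditions of this type are familiar in the potential theory of jump processes \cite{KSV}. Nothing is required of $a$ or of the small jumps. On the other hand (Theorem \ref{th:light}), there are nontrivial nonnegative solutions with zero trace as soon as, for some $\xi\in\RR^N$,
\begin{equation}\label{Lt}\tag{L}
\nu(\{\xi\cdot z\ne0\})>0\quad\text{and}\quad\int_{|z|>1}e^{\theta\xi\cdot z}\,d\nu(z)<\infty\ \text{ for all }\theta>0.
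\end{equation}
For instance, let $\sigma\in(0,2)$ and $\gamma\ge0$. Then for
\[
d\nu=|z|^{-N-\sigma}e^{-|z|^\gamma}dz
\]
\emph{all nonnegative solutions are determined by their traces if and only if $\gamma\le1$.} Unconditional uniqueness thus holds for $(-\Delta)^{\sigma/2}$, and fails if its kernel is truncated. It can also fail for kernels that exceed the fractional one by an arbitrarily slowly growing factor (Theorem \ref{th:spikes}).

At this level of generality there is no smoothing effect, no scaling and no Riesz kernel. We compare a merely locally integrable solution with a bounded one through an obstacle problem (Lemma \ref{le:comparison}). Measure data are handled by a comparison of potentials, an idea that goes back to Pierre \cite{P82}.

\subsection{Outline of the paper}
Section \ref{se:prelim} collects the tools. Section \ref{se:weighted} introduces the weighted class and its basic estimate. Traces and minimal solutions are obtained in Section \ref{se:traces}, and existence in Section \ref{se:existence}. Section \ref{se:uniqueness} contains the uniqueness theorems and the counterexamples. Section \ref{se:comments} lists what remains open.

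\section{Preliminaries}\label{se:prelim}

\subsection{On the operator}
Let $\Psi(\xi)=a\xi\cdot\xi+\int(1-\cos\xi\cdot z)\,d\nu$ be the symbol of $\LL$, and let $\nu_R$ be the restriction of $\nu$ to $\{|z|>R\}$. We have
\begin{equation}\label{eq:test}
|\LL\phi+\nu_1*\phi|\le C\|\phi\|_{C^2}\,\chi_{B_{r+1}}\quad\text{for }\phi\in C_c^\infty(B_r).
\end{equation}
Hence the natural domain of $\LL$ in the sense of distributions is the \emph{tail space}
\[
\TT=\{f\in L^1_\loc(\RR^N):\ \nu_1*|f|\in L^1_\loc(\RR^N)\}.
\]
It contains every $L^q(\RR^N)$, $1\le q\le\infty$. We call $g$ \emph{regular} if $g\in C^\infty\cap\TT$ and $\LL g\in L^\infty_\loc$. Constants are regular, and so is $f*\phi$ for $f\in\TT$ and $\phi\in C_c^\infty$.

For smooth $g$ and convex $\gamma\in C^1$ one has $\LL\gamma(g)\le\gamma'(g)\LL g$. By mollification this gives Kato's inequality:
\begin{equation}\label{eq:kato}
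f\in\TT,\quad \LL f\le F\in L^1_\loc\quad\Longrightarrow\quad\LL f_+\le\chi_{\{f>0\}}F.
\end{equation}
We fix the mollifier $\eta=c\,e^{-1/(1-|x|^2)}\chi_{B_1}$, with $\int\eta=1$, and write $\eta_\eps=\eps^{-N}\eta(\cdot/\eps)$ and $f_\eps=f*\eta_\eps$. All convolutions are in space. Taking $g=\eta^{1-m}\in C_c^\infty$ and $\gamma(s)=|s|^{1/(1-m)}$, we get
\begin{equation}\label{eq:eta}
\LL\eta\le C\eta^m.
\end{equation}

\subsection{On the concepts of solution}
All solutions and initial measures in this paper are nonnegative.

\begin{Definition}
A \emph{(very weak) solution} of \eqref{E} is a function $0\le u\in L^1_\loc(\RR^N\times(0,T))$ such that $\int_s^tu^m\in\TT$ for $0<s<t<T$ and
\[
\iint(u\,\partial_t\zeta-u^m\LL\zeta)=0\quad\text{for all }\zeta\in C_c^\infty(\RR^N\times(0,T)).
\]
It is \emph{global} if $T=\infty$.
\end{Definition}

For the fractional Laplacian this is the notion used in \cite{RC}. Let $I\subset(0,T)$ be the set, of full measure, of times that are Lebesgue points of $t\mapsto u(t)\in L^1(B_r)$ for all $r$. Then
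\begin{equation}\label{eq:jump}
u(t)-u(s)+\LL\int_s^tu^m=0\quad\text{in }\DD'(\RR^N),\qquad s,t\in I.
\end{equation}
Time slices of a solution are always taken at times in its set $I$.

\begin{Definition}
A \emph{subsolution} of \eqref{E0} is a function $0\le Y\in\TT\cap L^p_\loc$ with $Y^p+\LL Y\le0$ in $\DD'(\RR^N)$. Supersolutions and solutions are defined likewise. A Radon measure $\mu\ge0$ is \emph{admissible} if $\mu\le g^p+\LL g$ for some $0\le g\in\TT\cap L^p_\loc$. It is \emph{locally admissible} if its restriction to each ball is admissible.
\end{Definition}

By Jensen's inequality, mollified subsolutions are subsolutions. Also, for $\mu\ge0$, $\ell>0$ and $c_\ell=\min\{1,\ell^{-p/(p-1)}\}$,
\begin{equation}\label{eq:scale}
(Y/\ell)^p+\LL Y\le\mu\quad\Longrightarrow\quad(c_\ell Y)^p+\LL(c_\ell Y)\le\mu.
\end{equation}
This uses only the linearity of $\LL$.

\subsection{Potential theory in a ball}
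The Dirichlet form of $\LL$ is
\[
\EE(f,f)=\int a\nabla f\cdot\nabla f+\frac12\iint(f(x+z)-f(x))^2\,d\nu(z)\,dx,
\]
with domain $H=\{f\in L^2(\RR^N):\int\Psi|\hat f|^2<\infty\}$. If $\gamma$ is Lipschitz and nondecreasing with $\gamma(0)=0$, then $\gamma(f)\in H$ and $\EE(f,\gamma(f))\ge0$. Moreover, $\EE(f,f_+)\ge\EE(f_+,f_+)$. We will often use $\gamma_n(s)=\min\{ns_+,1\}$.

Let $D$ be a ball and $H_D=\{f\in H: f=0\text{ a.e.\ outside }D\}$. Let $A$ be the self-adjoint operator in $L^2(D)$ associated with $(\EE,H_D)$. Its domain $\DD(A)$ contains $C_c^\infty(D)$, where $A\phi=(\LL\phi)|_D$. Functions on $D$ are extended by zero, operators on $D$ act on functions on $\RR^N$ through their restrictions, and $\|\cdot\|_q$ is the norm of $L^q(D)$.

The Green operator $G=G_D=A^{-1}$ exists, preserves positivity, and is bounded in every $L^q(D)$. Indeed, the subgroup $\{\Psi=0\}$ has empty interior, so there is $\xi$ with $\Psi(\xi)>0$ and $\cos\xi\cdot x\ge1/2$ in $D$. Comparison with a multiple of $1+\cos\xi\cdot x$, as in the next proof, bounds $(\lambda+A)^{-1}1$ uniformly in $\lambda>0$. Symmetry and interpolation do the rest. Since $\int Gf\,\LL\phi=\int f\phi$ for $\phi\in C_c^\infty(D)$, the operator $G$ is injective in $L^1(D)$.

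\begin{Lemma}\label{le:mp}
Let $\psi\in\DD(A)$, let $g\ge0$ be regular, and let $E=\{\psi>g\}$.
\begin{enumerate}
\item[(i)] $\int_E(A\psi-\LL g)\ge0$. If $A\psi\le\LL g$ a.e.\ in $E$, then $|E|=0$.
\item[(ii)] If $\psi\ge0$, then $\int\psi\,\LL g\le\int_Dg\,A\psi$. In particular, $\LL\psi\le\chi_DA\psi$ in $\DD'(\RR^N)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Multiplying $g$ by a cut-off function equal to $1$ near $\overline D$ increases $\LL g$ in $D$. So we may assume $g\in C_c^\infty$.

(i) For $\gamma=\gamma_n$ or $\gamma(s)=s_+$ we have $\gamma(\psi-g)\in H_D$ and
\[
\int_D(A\psi-\LL g)\,\gamma(\psi-g)=\EE(\psi-g,\gamma(\psi-g)).
\]
The first choice gives the first claim as $n\to\infty$. Under the hypothesis of the second claim, the second choice shows that $(\psi-g)_+\in H_D$ has zero energy, so it vanishes.

(ii) Let $\psi_\lambda=\lambda(\lambda+A)^{-1}\psi$ and $\tilde\psi_\lambda=\lambda(\lambda+\LL)^{-1}\psi\ge0$. Testing both equations with $(\psi_\lambda-\tilde\psi_\lambda)_+\in H_D$ gives $\psi_\lambda\le\tilde\psi_\lambda$. Now let $\lambda\to\infty$ in $\lambda\int(\psi-\tilde\psi_\lambda)g\le\lambda\int(\psi-\psi_\lambda)g$.
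\end{proof}

For regular $g\ge0$ we define its harmonic replacement in $D$ by $h_D[g]=g-G\LL g$. By (i), $h_D[g]\ge0$.

\subsection{On the nonlinear semigroup}
We recall a classical construction; see \cite{CP}. Let $0\le f\in L^\infty(D)$ and $\tau>0$. The functional
\[
\frac\tau2\,\EE(\psi,\psi)+\int_D\Big(\frac{|\psi|^{p+1}}{p+1}-f\psi\Big)
\]
has a minimizer in $H_D$. By truncation $0\le\psi\le\|f\|_\infty^m$, and $R_\tau f:=\psi^p$ solves $R_\tau f+\tau A(R_\tau f)^m=f$. If $\psi'$ corresponds to a datum $f'$ in a ball $D'\supset D$, testing with $\gamma_n(\psi-\psi')\in H_D$ gives $\|(\psi^p-\psi'^p)_+\|_1\le\|(f-f')_+\|_1$.

The same test shows that $v\mapsto Av^m$ is accretive in $L^1(D)$. Its domain contains $\phi^p$ for $0\le\phi\in C_c^\infty(D)$, so it is dense in the positive cone $L^1_+(D)$. By the Crandall--Liggett theorem \cite{CL}, the iterates $R_\tau^{\lfloor t/\tau\rfloor}f$ converge in $L^1(D)$ as $\tau\to0$, locally uniformly in $t$. The limit extends to a strongly continuous semigroup $S=S_D$ on $L^1_+(D)$. It does not increase the $L^1$ and $L^\infty$ norms, and
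\begin{gather}
\|(S_D(t)f-S_{D'}(t)f')_+\|_1\le\|(f-f')_+\|_1\quad\text{if }D\subset D',\label{eq:contraction}\\
G(f-S(t)f)=\int_0^t(S(s)f)^m\,ds,\label{eq:dual}\\
t^{-1/(1-m)}S(t)f\ \text{ is nonincreasing in }t.\label{eq:BC}
\end{gather}
The first two properties are inherited from $R_\tau$. The third is the B\'enilan--Crandall estimate \cite{BC}, and follows from $S(t)f\le S(t)(cf)=c\,S(c^{m-1}t)f$ for $c\ge1$.

\begin{Lemma}[Comparison of potentials]\label{le:potentials}
Let $0\le f_1,f_2\in L^\infty(D)$, let $g\ge0$ be regular, and let $E=\{x\in D: Gf_1>Gf_2+h_D[g]\}$. Then, for all $t>0$,
\[
\|(GS(t)f_1-GS(t)f_2)_+\|_1\le\|h_D[g]\|_1+C\int_Ef_1,\qquad C=C(D,\LL).
\]
\end{Lemma}

\begin{proof}
Put $h=h_D[g]$. Lemma \ref{le:mp}(i), applied to $G(q+\LL g)$, gives a domination principle: if $q$ is bounded and $Gq\le h$ on $\{q>0\}$, then $Gq\le h$ in $D$.

Let $f=f_1\chi_{D\setminus E}$. The principle yields $G(f-f_2)\le h$. It then applies to $q=R_\tau f-R_\tau f_2$, because
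\[
Gq=G(f-f_2)-\tau\big((R_\tau f)^m-(R_\tau f_2)^m\big)\le h\quad\text{on }\{q>0\}.
\]
Iterating and letting $\tau\to0$, we get $GS(t)f\le GS(t)f_2+h$. Finally, $\|S(t)f_1-S(t)f\|_1\le\int_Ef_1$.
\end{proof}

\section{Solutions growing at infinity}\label{se:weighted}

For $\lambda>0$ let $K_\lambda$ be the even probability measure with Fourier transform $\lambda/(\lambda+\Psi)$. For bounded smooth $\phi$ with bounded derivatives,
\begin{equation}\label{eq:resolvent}
K_\lambda*\LL\phi=\lambda(\phi-K_\lambda*\phi).
\end{equation}
Let $\TT_\lambda$ be the space of measurable functions $f$ with $K_\lambda*|f|\in L^1_\loc$.

\begin{Definition}
A solution of \eqref{E} is \emph{weighted} if, for some $\lambda>0$, we have $\int_0^tu^m\in\TT_\lambda$ for all $t<T$.
\end{Definition}

From \eqref{eq:eta}, \eqref{eq:resolvent} and $|\LL\eta|=2(\LL\eta)_+-\LL\eta$ we get
\begin{equation}\label{eq:Keta}
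\eta\le CK_\lambda*\eta^m,\qquad K_\lambda*|\LL\eta|\le CK_\lambda*\eta^m.
\end{equation}
Together with \eqref{eq:test}, these give $\nu_1*\eta*\eta\le CK_\lambda*\chi_{B_3}$. Hence $\TT_\lambda\subset\TT$.

In practice $K_\lambda$ can be replaced by an explicit weight. Write $L^1_\rho=L^1(\RR^N,\rho\,dx)$ and $\rho_s=(1+|x|^2)^{-(N+s)/2}$ for $s>0$.

\begin{Lemma}\label{le:weights}
\emph{(i)} Let $\rho>0$ be smooth and bounded together with its derivatives, with $|\LL\rho|\le C_0\rho$. Then $K_\lambda*\rho\le2\rho$ and $L^1_\rho\subset\TT_\lambda$ for $\lambda>2C_0$.

\emph{(ii)} If $\nu_1(B_1(x))\le C\rho_s(x)$, then $\rho_s$ is such a weight, and \eqref{G} follows from
\begin{equation}\label{eq:Gs}
\int\mu(B_1(x))^m\rho_s(x)\,dx<\infty.
\end{equation}
\end{Lemma}

\begin{proof}
(i) By \eqref{eq:resolvent}, $K_\lambda*\rho\le\rho+\frac12K_\lambda*\rho$. Thus $K_\lambda*\chi_{B_r}\le C_r\rho$, which gives the inclusion.

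(ii) We have $|D^2\rho_s|\le C\rho_s$ and $\nu_1*\rho_s\le C\rho_s*\rho_s\le C\rho_s$, so $|\LL\rho_s|\le C\rho_s$. The integral in \eqref{G} is at most
\[
C\int\mu(B_{r+1}(x))^m\,(K_\lambda*\chi_{B_1})(x)\,dx\le C\int\mu(B_{r+1}(x))^m\rho_s(x)\,dx.
\]
This is finite, since $B_{r+1}$ is covered by finitely many unit balls.
\end{proof}

\begin{Theorem}[Weighted estimate]\label{th:estimate}
Let $0\le Y\in\TT_\lambda\cap L^p_\loc$ satisfy $Y^p+\LL Y\le\mu$ for a Radon measure $\mu\ge0$. Then
\begin{equation}\label{eq:estimate}
K_\lambda*\eta^m*Y\le C\big(1+K_\lambda*(\eta*\mu)^m\big)\quad\text{in }\RR^N,
\end{equation}
with $C$ independent of $Y$ and $\mu$. If $\mu=0$, then $Y=0$.
\end{Theorem}

\begin{proof}
The left-hand side, call it $X$, is finite everywhere. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\eta^m*Y\le C(\eta*Y^p)^m\le C(\eta*\mu)^m+C(|\LL\eta|*Y)^m.
\end{equation}
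We convolve with $K_\lambda$ and use Jensen's inequality and \eqref{eq:Keta}. This gives $X\le CK_\lambda*(\eta*\mu)^m+CX^m$, and \eqref{eq:estimate} follows since $m<1$.

If $\mu=0$, then $\eta*Y\le CX\le C$. So $\eta*\eta*Y$ is a subsolution that is bounded together with its derivatives. Let $M$ be its supremum. A subsequence of its translates along a maximizing sequence converges boundedly and in $C^2_\loc$ to a subsolution with maximum $M$ at the origin. There $\LL$ is nonnegative, so $M^p\le0$.
\end{proof}

\section{Existence of initial traces and minimal solutions}\label{se:traces}

Given a solution $u$, we write $W(t)=\int_0^tu^m\,ds$. The first result rests on the differential inequality of \cite{HP}.

\begin{Theorem}\label{th:trace}
Let $u$ be a solution. Then $u\in L^\infty((0,t);L^1_\loc)$ and $W(t)\in\TT\cap L^p_\loc$ for $t<T$. There is a Radon measure $\mu\ge0$, the \emph{initial trace} of $u$, such that $u(t)\to\mu$ vaguely as $t\to0$ and
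\begin{equation}\label{eq:integrated}
u(t)+\LL W(t)=\mu\quad\text{for }t\in I.
\end{equation}
\end{Theorem}

\begin{proof}
Let $\phi$ be any translate of $\eta$ and $X(t)=\int u(t)\phi$. By \eqref{eq:jump}, $X$ is locally absolutely continuous. By \eqref{eq:eta} and H\"older's inequality, $\int u^m(\LL\phi)_+\le CX^m$. Hence
\[
X'+CX^m\ge\int u^m(\LL\phi)_-\ge0.
\]
So $(1+X)^{1-m}+Ct$ is nondecreasing, and $X$ is bounded near $t=0$. This gives the local bound on $u$, and $W(t)\in L^p_\loc$. Integrating the inequality we find $\int W(t)|\LL\phi|<\infty$, so $W(t)\in\TT$ by \eqref{eq:test}.

By \eqref{eq:jump}, the distribution $\mu=u(t)+\LL W(t)$ does not depend on $t\in I$. It is the limit of the nonnegative functions $u(t)$ as $t\to0$. Therefore it is a Radon measure and the convergence is vague.
\end{proof}

Conversely, let $u\ge0$ satisfy $W(t)\in\TT$ and \eqref{eq:integrated} for a.e.\ $t$. Then $u$ is a solution with trace $\mu$.

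\begin{Lemma}\label{le:comparison}
Let $u$ be a solution, $D$ a ball, and $\tau<t$ in $I$. Then $S_D(t-\tau)u(\tau)\le u(t)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: an obstacle problem.} For $z\in L^\infty(D)$ set
\[
\Phi(z)=\sup\Big\{\int_Dz\theta-\frac12\EE(\theta,\theta):\ 0\le\theta\in H_D\Big\}\le C\|z_+\|_2^2.
\]
We claim that the supremum is attained at some $\psi\in\DD(A)$ with $z\le A\psi\le z_+$. This is the Lewy--Stampacchia inequality \cite{LS}, and we recall the proof.

Solve $A\psi_n=z_+-z_-\gamma_n(\psi_n)$ by convex minimization. Testing with $(\psi_n)_-$ shows that $\psi_n\ge0$. Moreover, $z\le A\psi_n\le z_+$ and $\EE(\psi_n,\psi_n)\le\int z\psi_n+\|z\|_1/n$. A weak limit $\psi\ge0$ satisfies $z\le A\psi\le z_+$ and $\EE(\psi,\psi)\le\int z\psi$. Thus, for $0\le\theta\in H_D$,
\[
\int z\theta-\tfrac12\EE(\theta,\theta)\le\EE(\psi,\theta)-\tfrac12\EE(\theta,\theta)\le\tfrac12\EE(\psi,\psi)\le\int z\psi-\tfrac12\EE(\psi,\psi),
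\]
as claimed. Since $A\psi$ lies between $0$ and $z$, we have $-yA\psi\le(yz)_-$ for any function $y$.

\emph{Step 2: evolution of $\Phi$.} Fix $k>0$. For $s\in[\tau,t]$ put
\[
v(s)=S(s-\tau)\min\{u(\tau),k\},\qquad z=v-u_\eps,\qquad y=v^m-(u^m)_\eps.
\]
Here $u_\eps(s)=\mu_\eps-\LL W_\eps(s)$ is defined for all $s$. The function $z$ is bounded and belongs to $C([\tau,t];L^1(D))$, while $y\in L^1((\tau,t);L^\infty(D))$.

Let $s<s'$ and let $\psi$ be the maximizer for $z(s')$. By \eqref{eq:dual} and Lemma \ref{le:mp}(ii) with $g=W_\eps(s')-W_\eps(s)$,
\begin{align*}
\Phi(z(s'))-\Phi(z(s))&\le\int_D(z(s')-z(s))\psi\le-\int_s^{s'}\!\!\int_Dy(r)A\psi\,dx\,dr\\
&\le\int_s^{s'}\!\!\int_D\big(y(r)z(s')\big)_-\,dx\,dr.
\end{align*}
Summing over partitions whose mesh tends to zero, we obtain
\begin{equation}\label{eq:Phi}
\Phi(z(t))\le C\|z(\tau)_+\|_2^2+\int_\tau^t\!\!\int_D(yz)_-.
\end{equation}

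\emph{Step 3: the limit $\eps\to0$.} The function $z(\tau)_+$ is bounded by $k$ and tends to $0$ in $L^1(D)$. The product $yz$ tends in measure to $(v^m-u^m)(v-u)\ge0$. Since $u,v\ge0$,
\[
(yz)_-\le k^mu_\eps+k\,(u^m)_\eps,
\]
and the right-hand side converges in $L^1(D\times(\tau,t))$. By Vitali's theorem the right-hand side of \eqref{eq:Phi} tends to zero. Therefore $\int(v(t)-u(t))\theta\le\frac12\EE(\theta,\theta)$ for all $0\le\theta\in C_c^\infty(D)$. Replacing $\theta$ by $\delta\theta$ and letting $\delta\to0$ gives $v(t)\le u(t)$. Finally, let $k\to\infty$.
\end{proof}

\begin{Theorem}\label{th:minimal}
Let $\mu$ be the trace of a solution in $(0,T)$. Then there is a smallest solution $\underline u$ in $(0,T)$ with trace $\mu$. Moreover, $\mu$ is admissible.
\end{Theorem}

\begin{proof}
\emph{Step 1: construction.} Let $u$ have trace $\mu$. By Lemma \ref{le:comparison} and \eqref{eq:contraction}, $S_D(t-\tau)u(\tau)$ decreases as $\tau\downarrow0$ and increases with $D$. Define
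\[
u_D(t)=\lim_{\tau\to0}S_D(t-\tau)u(\tau),\qquad\underline u=\lim_{r\to\infty}u_{B_r}\le u.
\]
For $\phi\in C_c^\infty(D)$, identity \eqref{eq:dual} gives
\[
\int\phi\,S_D(t-\tau)u(\tau)+\int_\tau^t\!\!\int\big(S_D(s-\tau)u(\tau)\big)^m\LL\phi\,dx\,ds=\int u(\tau)\phi.
\]
Let $\tau\to0$ and then $D\uparrow\RR^N$, using $u$ as a dominating function. We find that $\underline u$ is a solution with trace $\mu$.

It inherits \eqref{eq:BC}, so $\underline W(t):=\int_0^t\underline u^m\ge(1-m)t\,\underline u(t)^m$. Thus $\mu\le C_t\underline W(t)^p+\LL\underline W(t)$. Taking for $g$ a large multiple of $\underline W(t)$ shows that $\mu$ is admissible.

It remains to prove that $\underline u=\underline v$ for any other solution $v$ with trace $\mu$.

\emph{Step 2: comparison up to a boundary term.} Let $V(s)=\int_0^sv^m$. By \eqref{eq:integrated},
\[
G\big(u_\eps(\tau)-v_\eps(s)\big)=G\LL V_\eps(s)-G\LL W_\eps(\tau)\le V_\eps(s)+h_D[W_\eps(\tau)].
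\]
Apply Lemma \ref{le:potentials} with $f_1=u_\eps(\tau)$, $f_2=v_\eps(s)$ and $g=W_\eps(\tau)+\delta$, where $\delta>0$. Then $E\subset\{V_\eps(s)>\delta\}$. So, for every $k>0$,
\begin{multline*}
\|(GS(t)u_\eps(\tau)-GS(t)v_\eps(s))_+\|_1\\
\le\|h_D[W_\eps(\tau)]\|_1+\delta|D|+C\|(u_\eps(\tau)-k)_+\|_1+\frac{Ck}\delta\|V_\eps(s)\|_1.
\end{multline*}
By \eqref{eq:dual}, $\|GS(t)v(s)-GS(t-s)v(s)\|_1\le Cs$, so $GS(t)v(s)\to Gv_D(t)$ as $s\to0$. The same holds for $u$. We let, in this order, $\eps\to0$, $s\to0$, $k\to\infty$, $\delta\to0$ and $\tau\to0$, the first and last limits along fixed sequences. This gives
\begin{equation}\label{eq:boundary}
\|(Gu_D(t)-Gv_D(t))_+\|_1\le e(D):=\liminf_{\tau\to0}\,\liminf_{\eps\to0}\,\|h_D[W_\eps(\tau)]\|_1.
\end{equation}

\emph{Step 3: the boundary term vanishes for almost every ball.} Fix $r>0$ and let $\theta=G_{B_r}1$. By the symmetry of $G$ and translation invariance, every regular $g\ge0$ satisfies
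\[
\int\eta(y)\Big(\int_{B_r(y)}h_{B_r(y)}[g]\Big)dy=\int g\,\big(\chi_{B_r}*\eta-\LL(\theta*\eta)\big).
\]
Take $g=W_\eps(\tau)$. Since $\theta*\eta\in C_c^\infty$ and $W(\tau)\in\TT$ decreases to $0$, the right-hand side tends to $0$ as $\eps\to0$ and then $\tau\to0$. By Fatou's lemma, $e(B_r(y))=0$ for a.e.\ $y\in B_1$.

We now use \eqref{eq:boundary}, its counterpart with $u$ and $v$ exchanged, and the injectivity of $G$. They give $u_D=v_D$ for some ball $D=B_r(y)$ with $y\in B_1$. Letting $r\to\infty$ we conclude that $\underline u=\underline v\le v$.
\end{proof}

\section{Existence of solutions with initial data a measure}\label{se:existence}

\begin{Theorem}\label{th:existence}
\emph{(a)} A Radon measure is the trace of a solution if and only if it is admissible. In that case it is the trace of a global solution.

\emph{(b)} Every locally admissible measure satisfying \eqref{G} is the trace of a global weighted solution.
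\end{Theorem}

\begin{proof}
Necessity in (a) is part of Theorem \ref{th:minimal}. We prove the two existence statements together.

\emph{Step 1: approximate data.} Let $D=B_j$, $j\in\mathbb N$, and choose $g$ with $\chi_{B_{j+1}}\mu\le g^p+\LL g$. In case (a) we use the same $g$ for all $j$. Put $\varrho_n=\eta_{1/n}$, $\mu_n=\mu*\varrho_n$ and $g_n=g*\varrho_n$. Then
\begin{equation}\label{eq:mun}
\mu_n\le g^p*\varrho_n+\LL g_n\quad\text{in }D.
\end{equation}
Hence $0\le G\mu_n\le G(g^p*\varrho_n)+g_n$, and $\{G\mu_n\}$ is weakly precompact in $L^1(D)$. By a diagonal argument and Mazur's lemma, we can replace $\varrho_n$ by a finite convex combination of the $\varrho_k$, $k\ge n$, so that $G_{B_j}\mu_n$ converges strongly in $L^1(B_j)$ for every $j$. (A similar averaging is used in \cite{RC}.) Inequality \eqref{eq:mun} is preserved.

Let $u_n(t)=S_D(t)\mu_n$ and $W_n(t)=\int_0^tu_n^m=G(\mu_n-u_n(t))$. As $\|u_n(t)\|_1\le C$, the maps $W_n:[0,\infty)\to L^p(D)$ are uniformly Lipschitz.

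\emph{Step 2: uniform integrability.} Fix $t>0$ and let $\overline W_n$ be the mean of $W_n$ over $(0,2t)$. By Jensen's inequality, the mean of $u_n$ over that interval is at least $(W_n(2t)/2t)^p\ge(\overline W_n/2t)^p$. As in \eqref{eq:scale}, $Y_n=c_{2t}\overline W_n$ therefore satisfies
\begin{equation}\label{eq:Yn}
Y_n^p+AY_n\le\mu_n.
\end{equation}
Lemma \ref{le:mp}(i) and \eqref{eq:mun} give
\begin{equation}\label{eq:ui}
\int_D(Y_n^p-g_n^p)_+\le\int_D(g^p*\varrho_n-g_n^p)\longrightarrow0.
\end{equation}
By \eqref{eq:BC} and the monotonicity of $W_n$,
\begin{equation}\label{eq:chain}
(1-m)t\,u_n(t)^m\le W_n(t)\le2Y_n/c_{2t}.
\end{equation}
So $\{u_n(t)\}_n$ is uniformly integrable in $D$ for each $t>0$.

\emph{Step 3: convergence in $D$.} Apply Lemma \ref{le:potentials} to $f_1=u_n(\tau)$, $f_2=\mu_k$ and the constant function $\delta>0$. The set $E$ lies in $\{G\mu_n>G\mu_k+\delta\}$, whose measure tends to $0$ as $n,k\to\infty$. By Step 2,
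\[
\limsup_{n,k\to\infty}\|(Gu_n(t+\tau)-Gu_k(t))_+\|_1\le\delta|D|.
\]
Since $\|Gu_n(t+\tau)-Gu_n(t)\|_1\le C\tau$, the sequence $Gu_n(t)$ is Cauchy in $L^1(D)$. Thus $W_n(t)\to W_D(t)$ in $L^1(D)$ for all $t$. The limit is Lipschitz with values in the reflexive space $L^p(D)$, so it is the integral of its a.e.\ derivative.

For $0<h<t$ and $q=m/(1-m)$, property \eqref{eq:BC} gives
\[
\Big(1+\frac ht\Big)^{-q}\frac{W_n(t+h)-W_n(t)}h\le u_n(t)^m\le\Big(1-\frac ht\Big)^{-q}\frac{W_n(t)-W_n(t-h)}h.
\]
Hence $u_n(t)^m\to W_D'(t)$ in $L^1(D)$ for a.e.\ $t$. By Step 2, $u_n(t)\to u_D(t):=W_D'(t)^p$ in $L^1(D)$. Consequently
\begin{equation}\label{eq:uD}
u_D(t)+\LL W_D(t)=\mu\quad\text{in }\DD'(D),\text{ for a.e.\ }t.
\end{equation}

\emph{Step 4: the limit $D\uparrow\RR^N$.} By \eqref{eq:contraction}, $u_{B_j}$ increases to some $u$, and $W_{B_j}(t)$ increases to $W(t)=\int_0^tu^m$. In case (a), \eqref{eq:ui} and \eqref{eq:chain} give $W(t)\le2g/c_{2t}$, so $W(t)\in\TT$.

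In case (b), \eqref{eq:Yn} and Lemma \ref{le:mp}(ii) show that the bounded function $Y_n$ satisfies $Y_n^p+\LL Y_n\le\mu_n$ in $\RR^N$. Also $\eta*\mu_n(x)\le C\mu(B_2(x))$. By \eqref{eq:estimate}, \eqref{eq:chain} and Fatou's lemma,
\[
K_\lambda*\eta^m*W(t)\le C_t\Big(1+\int\mu(B_{r+2}(y))^m\,dK_\lambda(y)\Big)\quad\text{in }B_r.
\]
So $W(t)\in\TT_\lambda\subset\TT$.

In both cases we may pass to the limit in \eqref{eq:uD}, which gives \eqref{eq:integrated}.
\end{proof}

Local admissibility is often automatic.

\begin{Lemma}\label{le:local}
Every nonnegative $L^1_\loc$ function is locally admissible. If $K_1\in L^p(\RR^N)$, so is every Radon measure. This is the case for $\LL=(-\Delta)^{\sigma/2}$ when $m>m_c$.
\end{Lemma}

\begin{proof}
For $0\le f\in L^1(\RR^N)$, let $u(t)=\lim_{r\to\infty}S_{B_r}(t)f$. Then $u^m(t)$ is bounded in $L^p(\RR^N)\subset\TT$. By \eqref{eq:dual}, $u$ is a solution with trace $f$, so $f$ is admissible.

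If $K_1\in L^p$ and $\mu$ is finite, then $g=1+K_1*\mu$ satisfies $g^p+\LL g\ge g+\LL g\ge\mu$. Finally, $K_1=\int_0^\infty e^{-t}P_t\,dt$, where $P_t$ is the heat kernel. In the fractional case the $L^p$ norm of $P_t$ is $Ct^{-N(1-m)/\sigma}$, which is integrable at $0$ when $m>m_c$.
\end{proof}

\section{Uniqueness}\label{se:uniqueness}

\subsection{Auxiliary results}
The subsolution in the first lemma is analogous to those of \cite{HP,GMP}. The supersolution is what allows us to pass to exact solutions of \eqref{E0}, which Lemma \ref{le:liouville} requires.

\begin{Lemma}\label{le:difference}
Let $u$ be a solution that is not the minimal one for its trace. Then there are $t<T$, a subsolution $Z\ne0$ and a supersolution $g$ of \eqref{E0} with $Z\le W(t)\le g$.
\end{Lemma}

\begin{proof}
Choose $t\in I$ with $u\ne\underline u$ in $\RR^N\times(0,t)$, and let $U=W-\underline W$. For a.e.\ $s$,
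\[
-\LL U(s)=(u-\underline u)(s)\ge(u^m-\underline u^m)(s)^p=(\partial_sU)^p.
\]
By Jensen's inequality, the mean $\overline U\ne0$ of $U$ over $(0,t)$ satisfies $-\LL\overline U\ge(U(t)/t)^p\ge(\overline U/t)^p$. By \eqref{eq:scale} we can take $Z=c_t\overline U$.

The function $u(t)$ is the trace of the solution $u(t+\cdot)$. By Theorem \ref{th:minimal}, $u(t)\le g_0^p+\LL g_0$ for some $g_0$. Then $g=g_0+W(t)$ satisfies $g^p+\LL g\ge u(t)+\LL W(t)=\mu\ge0$.
\end{proof}

\begin{Lemma}\label{le:perron}
If $Z\le g$ are a subsolution and a supersolution of \eqref{E0}, there is a solution $Y$ with $Z\le Y\le g$.
\end{Lemma}

\begin{proof}
Take a continuous $w>0$ with $\int(1+g^p)w<\infty$. The subsolutions between $Z$ and $g$ form a bounded, closed, convex subset $\mathcal K$ of $L^p(w\,dx)$. So some $Y\in\mathcal K$ maximizes $\int Yw$. We show that $Y$ solves \eqref{E0} in an arbitrary ball $D$.

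Let $\psi^\eps$ minimize in $H_D$ the functional
\[
\frac12\EE(\psi,\psi)+\int_D\Big(\frac{|Y_\eps+\psi|^{p+1}}{p+1}+\psi\,\LL Y_\eps\Big).
\]
Since $Y_\eps$ is a regular subsolution, truncation gives $0\le\psi^\eps\le\|\LL Y_\eps\|_\infty^m$. The function $X^\eps=Y_\eps+\psi^\eps$ satisfies $(X^\eps)^p+A\psi^\eps+\LL Y_\eps=0$ in $D$. So it solves \eqref{E0} in $D$, and by Lemma \ref{le:mp}(ii) it is a subsolution in $\RR^N$. Lemma \ref{le:mp}(i), applied to $\psi^\eps$ and $g_\eps-Y_\eps$, gives
\[
\int_D\big((X^\eps)^p-(g_\eps)^p\big)_+\le\int_D\big((g^p)_\eps-(g_\eps)^p\big)\longrightarrow0.
\]
Thus, along a sequence $\eps\to0$, the functions $(X^\eps)^p$ are uniformly integrable in $D$ and $\psi^\eps\rightharpoonup\psi\ge0$ in $L^p(D)$, with $Y+\psi\le g$. By weak lower semicontinuity $Y+\psi\in\mathcal K$, and maximality forces $\psi=0$.

As $\psi^\eps\ge0$, it follows that $\psi^\eps\to0$ in $L^1(D)$. Hence $(X^\eps)^p\to Y^p$ in $L^1(D)$, and $Y$ solves \eqref{E0} in $D$.
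\end{proof}

\begin{Lemma}\label{le:liouville}
Under \eqref{H}, every solution $Y$ of \eqref{E0} is zero.
\end{Lemma}

\begin{proof}
Let $\rho=J$ in $\{|z|>R\}$ and $\rho=1$ in $\overline B_R$. Then $\rho\in L^1(\RR^N)$ and $\rho(x+y)\le C^{1+|y|}\rho(x)$. Since $Y\in\TT$, the function $F=1+\eta*\rho*Y$ is finite and smooth, and
\begin{equation}\label{eq:F}
F\asymp1+\rho*Y,\qquad F(x+y)\le C^{1+|y|}F(x),\qquad|DF|+|D^2F|\le CF.
\end{equation}
Write $\LL f=\LL_0f+\nu_R(\RR^N)f-\nu_R*f$, where $\LL_0$ has L\'evy measure $\nu-\nu_R$.

\emph{Upper bound.} By \eqref{eq:F}, $|\LL_0F^m|\le CF$. So, for large $M$, the function $g=MF^m$ satisfies
\[
g^p+\LL_0g\ge(M^p-CM)F\ge\nu_R*Y\ge Y^p+\LL_0Y.
\]
By \eqref{eq:kato}, $Z=(Y-g)_+$ satisfies $Z^p+\LL_0Z\le0$. As $\rho$ decays at most exponentially, $Z$ is integrable against $\tilde\rho=\exp(-b\sqrt{1+|x|^2})$ for some $b>0$. Moreover $|\LL_0\tilde\rho|\le C\tilde\rho$. Lemma \ref{le:weights}(i) and Theorem \ref{th:estimate}, both for $\LL_0$, give $Z=0$; this is trivial if $\LL_0=0$. Hence
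\begin{equation}\label{eq:upper}
Y\le MF^m.
\end{equation}

\emph{Lower bound.} Convolving \eqref{E0} with $\eta$ gives
\[
\eta*\nu_R*Y=\eta*Y^p+\big(\LL_0\eta+\nu_R(\RR^N)\eta\big)*Y.
\]
Since $Y^{p-1}\le CF^{1-m}$, it follows from \eqref{eq:F} that
\[
F\le1+C\chi_{B_{R+1}}*(Y^p+Y)\le1+CF^{1-m}\,(\chi_{B_{R+1}}*Y).
\]
As $F\ge1$, we obtain
\begin{equation}\label{eq:lower}
F^m\le1+C\chi_{B_{R+1}}*Y.
\end{equation}

\emph{Conclusion.} Convolving \eqref{eq:upper} and \eqref{eq:lower} with $\rho$ shows that $F\asymp\rho*F^m$. Let $\ell(y)=\sup_xF(x+y)/F(x)$, which is finite by \eqref{eq:F}. Then
\[
F(x+y)\le C(\rho*F^m)(x+y)\le C\ell(y)^m(\rho*F^m)(x)\le C\ell(y)^mF(x).
\]
So $\ell(y)\le C\ell(y)^m$, with $C$ independent of $y$. Therefore $\ell$ is bounded, and so are $F$ and $Y$. Theorem \ref{th:estimate} gives $Y=0$.
\end{proof}

\subsection{Main results}
In the next three theorems $0<m<1$, $N\ge1$, and $\LL$ is any operator of the form \eqref{eq:L}.

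\begin{Theorem}\label{th:weighted}
Two weighted solutions with the same initial trace coincide. Every locally admissible measure satisfying \eqref{G} is the trace of exactly one global weighted solution.
\end{Theorem}

\begin{proof}
If a weighted solution were not minimal, Lemma \ref{le:difference} would give a nonzero subsolution in $\TT_\lambda$, against Theorem \ref{th:estimate}. Existence is Theorem \ref{th:existence}(b).
\end{proof}

\begin{Theorem}\label{th:criterion}
The following are equivalent:
\begin{enumerate}
\item[(a)] any two solutions of \eqref{E} in a strip $\RR^N\times(0,T)$ with the same trace coincide;
\item[(b)] the only global solution with zero trace is $u=0$;
\item[(c)] the only solution of \eqref{E0} is $Y=0$.
\end{enumerate}
When they hold, the initial trace is a bijection from global solutions onto admissible measures.
\end{Theorem}

\begin{proof}
Clearly (a) implies (b). If $Y$ solves \eqref{E0}, then $((1-m)t)^{1/(1-m)}Y^p$ solves \eqref{E} with zero trace, so (b) implies (c). If (a) fails, some solution is not minimal, and Lemmas \ref{le:difference} and \ref{le:perron} show that (c) fails. The last claim follows from Theorems \ref{th:trace} and \ref{th:existence}(a).
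\end{proof}

We refer to (a) as the \emph{Widder property}.

\begin{Theorem}\label{th:heavy}
The Widder property holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\nu$ satisfies \eqref{H};
\item[(ii)] $\nu(B_R(x))\asymp|x|^{-N-s}$ for large $|x|$, for some $R,s>0$;
\item[(iii)] $\nu=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We check (c). Case (i) is Lemma \ref{le:liouville}. In case (ii), $\TT\subset L^1_{\rho_s}\subset\TT_\lambda$ by Lemma \ref{le:weights}, and Theorem \ref{th:estimate} applies. In case (iii), where (c) is classical for $-\Delta$ \cite{B}, we have $|\LL\eta|\le C\eta^m$. Then \eqref{eq:holder} shows that $\eta^m*Y$ is bounded. So $Y\in\TT_\lambda$, and Theorem \ref{th:estimate} applies again.
\end{proof}

Case (i) includes $-\Delta+(-\Delta)^{\sigma/2}$, the relativistic operator $(1-\Delta)^{\sigma/2}-1$, and the bounded operator with kernel $e^{-|z|}$. Case (ii) includes $\nu=\sum_{k\in\mathbb Z^N\setminus\{0\}}|k|^{-N-s}\delta_k$.

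\begin{Corollary}\label{co:fractional}
The operator $(-\Delta)^{\sigma/2}$ has the Widder property for all $N\ge1$, $\sigma\in(0,2)$ and $m\in(0,1)$. If $m>m_c$, every Radon measure satisfying \eqref{eq:Gs} with $s=\sigma$ is the trace of exactly one global very weak solution. This includes every $\mu\in\mathfrak M_\sigma$.
\end{Corollary}

\begin{proof}
Combine Theorems \ref{th:heavy} and \ref{th:existence} with Lemmas \ref{le:weights} and \ref{le:local}. For the last claim, let $\vartheta=(1+|x|)^{-b}$. By H\"older's inequality, the integral in \eqref{eq:Gs} is at most
\[
C\Big(\int\vartheta\,d\mu\Big)^m\Big(\int(\rho_\sigma\vartheta^{-m})^{1/(1-m)}\Big)^{1-m},
\]
and the last factor is finite when $b<N+\sigma/m$.
\end{proof}

\subsection{Counterexamples}
By Lemma \ref{le:perron}, Theorem \ref{th:criterion} and \eqref{eq:scale}, the Widder property fails if there are a supersolution $g$ of \eqref{E0} and a function $Z$ with
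\begin{equation}\label{eq:pair}
0\le Z\le g,\qquad Z\ne0,\qquad\tfrac12Z^p+\LL Z\le0.
\end{equation}

\begin{Theorem}\label{th:light}
Under \eqref{Lt}, for every $m\in(0,1)$ there is a nontrivial global solution of \eqref{E} with zero trace. This applies in particular if $\nu\ne0$ has bounded support.
\end{Theorem}

\begin{proof}
We have $-\LL e^{\theta\xi\cdot x}=\kappa(\theta)e^{\theta\xi\cdot x}$, where
\[
\kappa(\theta)=\theta^2a\xi\cdot\xi+\int\big(\cosh(\theta\xi\cdot z)-1\big)\,d\nu(z)<\infty.
\]
Since $\nu(\{\xi\cdot z\ne0\})>0$, there are $c,\delta>0$ with $\kappa(\theta)\ge ce^{\delta\theta}$ for $\theta\ge1$. Hence
\[
s_k=\sum_{j=1}^kp^{-j}\log\kappa(p^j)\longrightarrow\infty.
\]
Set $s_0=0$ and $f_k(x)=\exp(p^k(\xi\cdot x-s_k))$ for $k\ge0$. Then
\[
-\LL f_0=\kappa(1)f_0,\qquad-\LL f_{k+1}=f_k^p.
\]
The series $\sum f_k$ and $\sum f_k^p$ converge locally uniformly, because $s_k\to\infty$. Also $\nu_1*f_k\le\nu_1(\RR^N)f_k-\LL f_k$. So $\sum f_k\in\TT$, and $\LL$ can be applied term by term.

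Let $Z=\sum_{k\ge0}2^{-k-1}f_k$ and $g=M(1+\sum_{k\ge0}f_k)$, with $M^{p-1}=1+\kappa(1)$. By Jensen's inequality,
\[
-\LL Z\ge\sum_{k\ge0}2^{-k-2}f_k^p\ge\tfrac12Z^p.
\]
On the other hand,
\[
-\LL g=M\Big(\kappa(1)f_0+\sum_{k\ge0}f_k^p\Big)\le M(1+\kappa(1))(g/M)^p=g^p.
\]
Thus \eqref{eq:pair} holds.
\end{proof}

\begin{Corollary}\label{co:radial}
Suppose that $d\nu=j(|z|)\,dz$ outside a ball, with $j$ positive and nonincreasing, and that $\ell=\lim_{r\to\infty}j(r+1)/j(r)$ exists. Then the Widder property holds if and only if $\ell>0$.
\end{Corollary}

\begin{proof}
If $\ell>0$, then \eqref{H} holds. If $\ell=0$, then \eqref{Lt} holds.
\end{proof}

One might now guess that a heavy tail is enough for uniqueness. It is not.

\begin{Theorem}\label{th:spikes}
Let $m\in(0,1)$, $\sigma\in(0,2)$, and let $\omega:[0,\infty)\to[1,\infty)$ tend to infinity at infinity. There is an even function $J\in C^\infty(\RR^N\setminus\{0\})$ with
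\[
|z|^{-N-\sigma}\le J(z)\le\omega(|z|)\,|z|^{-N-\sigma}
\]
such that the Widder property fails for $a=0$ and $d\nu=J\,dz$.
\end{Theorem}

\begin{proof}
Fix $s\in(0,\sigma)$ with $m(N+\sigma)\le N+s$. We may assume $\omega(r)\le(1+r)^{\sigma-s}$, so that Lemma \ref{le:weights}(ii) will apply.

\emph{The kernel.} Let $d_1\ge100$ and $d_k\ge10d_{k-1}$ be chosen below. Put
\[
x_k=(d_k,0,\dots,0),\qquad r_k=2^{-k},\qquad M_k=8^{-k}d_k^{N+\sigma}\qquad(k\ge1).
\]
For $k\ge2$ put $z_k=x_k-x_{k-1}$ and $b_k=M_{k-1}^p/M_k$. Define
\[
J(z)=|z|^{-N-\sigma}+\sum_{k\ge2}b_k\big(\eta_{r_k}(z-z_k)+\eta_{r_k}(z+z_k)\big).
\]
The number $b_kd_k^{N+\sigma}=8^kM_{k-1}^p$ does not depend on $d_k$. So, choosing each $d_k$ large enough in turn, we obtain the upper bound on $J$ together with
\[
b_k\le2^{-k},\qquad M_k^{p-1}\ge2C_14^k.
\]
Here $C_1=C_1(N,\sigma)$ is the constant that appears below.

Take smooth functions $\alpha_k,\beta_k$ with $C^2$ norms at most $C4^k$ and
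\[
\chi_{B_{4-4r_k}(x_k)}\le\alpha_k\le\chi_{B_{4-3r_k}(x_k)},\qquad\chi_{B_{4+3r_k}(x_k)}\le\beta_k\le\chi_{B_{4+4r_k}(x_k)}.
\]
Since $5r_{k+1}<3r_k$,
\begin{equation}\label{eq:nest}
(\alpha_{k+1}*\eta_{r_{k+1}})(\cdot+z_{k+1})=1\ \text{ on }\operatorname{supp}\alpha_k,\qquad(\beta_{k+1}*\eta_{r_{k+1}})(\cdot+z_{k+1})\le\beta_k^p.
\end{equation}
Let $Z=\sum M_k\alpha_k$ and $P=\sum M_k\beta_k\ge Z$.

\emph{The supersolution.} We estimate $\nu_1*P$ and $-\LL P$ term by term. By \eqref{eq:nest}, the contribution of $M_{k+1}\beta_{k+1}$ near $x_k$, through the bump of $J$ at $z_{k+1}$, is at most $M_k^p\beta_k^p$. All other contributions add up to at most
\[
f=\sum_kM_k\Big(C4^k\rho_\sigma(\cdot-x_k)+{\sum_{j,\pm}}'\,b_j\chi_{B_7(x_k\pm z_j)}\Big),
\]
where the prime excludes the center $x_k-z_k$. Thus $\nu_1*P\le P^p+f$ and $-\LL P\le P^p+f$.

The remaining centers satisfy $|x_k\pm z_j|\ge d_k/2$. Also $\rho_\sigma^m*\rho_s\le C\rho_\sigma^m$, because $m(N+\sigma)\le N+s$. By the subadditivity of $t\mapsto t^m$,
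\begin{align*}
\int\Big(\int_{B_1(x)}f\Big)^m\rho_s(x)\,dx&\le C\sum_kM_k^m\Big(4^{km}d_k^{-m(N+\sigma)}+d_k^{-N-s}\sum_jb_j^m\Big)\\
&\le C\sum_k2^{-km}<\infty.
\end{align*}
In particular $f\in L^1_\loc$ and $P\in\TT$. By Lemmas \ref{le:weights} and \ref{le:local} and Theorem \ref{th:existence}, $f$ is admissible, say $f\le g_0^p+\LL g_0$. Then $g=P+g_0\ge Z$ is a supersolution.

\emph{The subsolution.} Where $Z=0$ we have $\LL Z\le0$. Since $\sum b_j\le1$, we have $\LL\alpha_k\le C_14^k$. So on the support of $\alpha_k$, by \eqref{eq:nest},
\[
\LL Z\le C_14^kM_k-b_{k+1}M_{k+1}=C_14^kM_k-M_k^p\le-\tfrac12M_k^p\le-\tfrac12Z^p.
\]
This gives \eqref{eq:pair}.
\end{proof}

\section{Comments and possible extensions}\label{se:comments}

\textsc{Irregular tails:} Theorem \ref{th:criterion} is an exact criterion for every $\LL$, and Corollary \ref{co:radial} makes it explicit for regular radial tails. We do not have an explicit necessary and sufficient condition on a general $\nu$. Theorem \ref{th:spikes} shows that it cannot be read from the decay exponent alone. For $\sum_i(-\partial_i^2)^{\sigma/2}$ with $N\ge2$, Theorem \ref{th:weighted} and Lemma \ref{le:weights}(i) give uniqueness when $W(t)$ is integrable against $\prod_i(1+x_i^2)^{-(1+\sigma)/2}$. We leave open whether this weight can be dropped.

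\textsc{Symmetry:} It cannot simply be omitted. For $\LL=\partial_1$, equation \eqref{E} is a scalar conservation law, and even its bounded distributional solutions are not unique.

\textsc{The nonlinearity:} The proofs of Lemmas \ref{le:potentials} and \ref{le:comparison} rely on the monotonicity of $u\mapsto u^m$, not on its homogeneity. Our description of the traces does use homogeneity, through \eqref{eq:BC}. An extension to the nonlinearities of \cite{DK} would need a substitute for that estimate.

\end{document}
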